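# A short proof that two-variable logic with a linear order and a total preorder is EXPSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwentick and Zeume proved that finite satisfiability of two-variable logic with a linear order, a total preorder, its successor relation and unary predicates is EXPSPACE-complete. We give a short, self-contained proof. The upper bound evaluates the formula directly in a sliding five-row window. The lower bound uses four axioms and already works for two linear orders. The only outside result used is Savitch's theorem.

## 1. The theorem and its earlier proofs

An *ordered structure* is a finite non-empty set with

- a linear order ≤,
- a total preorder ≾ (a transitive, total relation),
- the induced successor S of ≾, and
- any number of unary predicates.

We write <, ≺ for the strict parts of ≤, ≾, and ∼ for the equivalence induced by ≾. Thus S(a,b) holds when the ∼-class of b immediately follows that of a. A *partial successor* is a subrelation of S that is invariant under ∼ in both arguments. The logic FO²(≤,≾,S) is first-order logic with equality over these structures, using only the variables x and y.

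**Theorem.** *Finite satisfiability of FO²(≤,≾,S) is EXPSPACE-complete. More precisely:*

**(a)** *It is in EXPSPACE, whether S is the induced successor or is allowed to be a partial successor.*

**(b)** *It is EXPSPACE-hard for sentences without S. This remains true if ≾ is required to be a linear order.*

The theorem is due to Schwentick and Zeume [1], except for the last sentence of (b), which is due to Bednarczyk, Kojelis and Szymański [6].

### Earlier proofs

**Upper bound.** The proof in [1] translates the sentence into a semi-positive logic of compass directions, and then into a constraint problem for labelled points. It solves that problem by sweeping through the ∼-classes with *profiles* of leftmost and rightmost points. Most of the work lies in defining valid profiles, synchronising consecutive ones, and rebuilding a model from them.

Zeume and Harwath [2], Dartois, Filiot and Lhote [3], and the authors of [6] build on this method. Labai, Kotek, Ortiz and Veith [4] give a proof through pebble-intervals automata.

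The simplest approach I know is the one Toruńczyk and Zeume outline for two linear orders [5, §1]. They translate the sentence into constraints and check them with a register automaton that stores the extremal coordinates. The automaton cannot check that all coordinates are distinct. It therefore checks a weaker condition, from which distinct coordinates must then be recovered.

**Lower bound.** The proof in [1] encodes each row of a tiling twice inside one ∼-class, and so needs a genuine preorder. The proof for two linear orders in [6] uses alternating machines, tree traversals, and an encoding of runs due to Kieroński.

Several of these papers also treat extensions, such as binary predicates, infinite models and synthesis, that are not addressed here.

### What is new

The contribution is the proof. It makes three simplifications.

1. **Coordinates may coincide.** Ties are broken by row number, so *every* sequence of non-empty rows is an ordered structure. There is no synchronisation, no choice of fresh coordinates and no distinctness condition.
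2. **The state of the sweep is itself a structure.** We evaluate the formula in it. This removes the intermediate logic, the constraint problem and the case distinctions over compass directions.
3. **A deterministic computation is laid out as a zigzag of chains.** One coordinate formula places the zigzag in the plane, and soundness follows from transitivity. This proves both earlier lower bounds at once, without tilings, trees or alternation.

Several ingredients are inherited. The sweep and the use of extremal points come from [1], and storing those points as rational numbers comes from [5]. Counting states up to order automorphism is standard for register automata (see e.g. [7]). Soundness that relies only on transitivity appears in [6]. Alternating the direction of a transitive relation is a familiar device in lower bounds (cf. [8]).

Section 4 also records that the complexity gap for data words left open in [1, §5] closes at EXPSPACE.

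## 2. The upper bound

### Normal form

It suffices to treat the induced successor. For a partial successor, take a fresh unary predicate G, replace each atom S(u,v) by S(u,v) ∧ G(u), and add the conjunct ∀x∀y (x∼y → (G(x) ↔ G(y))).

By Scott's reduction [9] we may assume that the sentence is

$$\varphi=\forall x\,\theta(x),\qquad \theta(x)=\bigwedge_{\ell} Q_\ell\, y\;\psi_\ell(x,y),$$

where each $Q_\ell$ is ∀ or ∃ and each $\psi_\ell$ is quantifier-free.

To obtain this form, repeatedly replace an innermost quantified subformula Qy ψ by a fresh atom P(x), and symmetrically with x and y exchanged. Each time, record the definition ∀x (P(x) ↔ Qy ψ) as the two sentences ∀x Qy (P(x) → ψ) and ∀x Q′y (ψ → P(x)), where Q′ is dual to Q. When only a quantifier-free formula χ remains, take the conjunction of ∀x∀y χ and the recorded sentences. This takes polynomial time and preserves satisfiability over ordered structures.

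The *atomic type* of a pair (a,b) is the set of atomic formulas in x, y that it satisfies. The *view* of an element a is the set of atomic types of the pairs (a,b), where b ranges over the whole structure, including a. **The truth of θ(a) depends only on the view of a.**

### Pictures and windows

A *colour* is a set of unary predicates of φ. Let T be the set of colours, ordered arbitrarily, and let $t=|T|\le 2^{|\varphi|}$.

A *row* is a finite subset of ℚ × T. A *picture* is a finite sequence of rows $R_i$, indexed by consecutive integers. We regard a picture as the following structure.

- Its elements are the triples (q,i,τ) with (q,τ) ∈ $R_i$. We call q the *coordinate*.
- The element (q,i,τ) satisfies exactly the unary predicates in τ.
- The order ≤ is the **lexicographic** order of the triples.
- For a in row i and b in row j, we put a ≾ b iff i ≤ j, and S(a,b) iff j = i+1.

Every picture $R_1,\dots,R_m$ with m ≥ 1 and no empty row is an ordered structure. Conversely, every ordered structure is isomorphic to such a picture: let q be the rank of an element in ≤, and let i be the rank of its ∼-class.

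A *window* is a picture with five rows, possibly empty, indexed −2,…,2. The i-th window of a picture $R_1,\dots,R_m$ is

$$W_i=(R_{<i-1},\;R_{i-1},\;R_i,\;R_{i+1},\;R_{>i+1}).$$

Here $R_{<k}=\bigcup_{j<k}R_j$ and $R_{>k}=\bigcup_{j>k}R_j$, with $R_j=\emptyset$ for j outside 1,…,m.

For a row R, let [R] keep only the pairs with the least and the greatest coordinate of each colour. Then |[R]| ≤ 2t, the row [R] is empty only if R is, and

$$[R\cup R']=\big[\,[R]\cup[R']\,\big].\tag{1}$$

For a window W, define [W] row by row. A row or window X is *thin* if X = [X]. By (1), every [X] is thin.

**Lemma 1.**

1. *An element (q,i,τ) of a picture has the same view as the element (q,0,τ) of $W_i$.*
2. *An element of the middle row of [W] has the same view in [W] as in W.*

*Proof.* (1) Let a = (q,i,τ). For b = (q′,j,τ′), let d be j−i truncated to the interval [−2,2]. The atomic type of (a,b) is determined by q, τ, q′, τ′ and d. So the map b ↦ (q′,d,τ′), which is onto $W_i$, preserves the atomic type of the pair.

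(2) Let a be such an element and let b be an element of W. We need b′ in [W] such that (a,b′) and (a,b) have the same atomic type. If b = a, take b′ = a. If b < a, take the least element b′ with the row and colour of b; then b′ ≤ b < a. If b > a, take the greatest. ∎

### Models are paths

Define an infinite directed graph. Its *vertices* are the thin windows V in which the middle row is non-empty and every element of the middle row satisfies θ in V. Its *edges* are the pairs of vertices of the form

$$(A,\;B,\;C,\;D,\;[E\cup F])\;\longrightarrow\;([A\cup B],\;C,\;D,\;E,\;F).$$

A path $V_1,\dots,V_m$ with m ≥ 1 is *accepting* if the first two rows of $V_1$ and the last two rows of $V_m$ are empty. Paths may repeat vertices.

**Lemma 2.** *Some ordered structure satisfies φ if and only if there is an accepting path.*

*Proof.* Let $R_1,\dots,R_m$ be a model with no empty row. By Lemma 1, each $[W_i]$ is a vertex. By (1), the sequence $[W_1],\dots,[W_m]$ is a path, and it is clearly accepting.

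Conversely, let $V_1,\dots,V_m$ be an accepting path, and let $R_i$ be the middle row of $V_i$. These rows are non-empty, so $R_1,\dots,R_m$ is an ordered structure. By (1) and the definition of the edges:

- the first two rows of $V_i$ are $[R_{<i-1}]$ and $R_{i-1}$, by induction upwards from i = 1;
- the last two rows of $V_i$ are $R_{i+1}$ and $[R_{>i+1}]$, by induction downwards from i = m.

Since every $R_j$ is thin, this says that $V_i=[W_i]$. Every element of $R_i$ satisfies θ in $V_i$. By Lemma 1 it also satisfies θ in the picture. So the picture satisfies φ. ∎

### Paths can be made short

Let $K=(10t+1)^{10t}$.

**Lemma 3.** *If there is an accepting path, there is one with at most K vertices whose coordinates all lie in {1,…,10tK}.*

*Proof.* An increasing bijection g: ℚ → ℚ acts on windows through their coordinates. It commutes with union and with [·], and it maps each window to an isomorphic one. Hence it preserves vertices, edges and empty rows. Any k rationals can be moved to 1,…,k by a piecewise linear g.

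A thin window is specified by 10t entries: for each row and colour, the least and the greatest coordinate, or "none". Its coordinates can be moved into {1,…,10t}. So there are at most K orbits of thin windows.

Take a shortest accepting path $V_1,\dots,V_m$. If $gV_i=V_j$ for some g and some i < j, then

$$gV_1,\dots,gV_i,\;V_{j+1},\dots,V_m$$

is a shorter accepting path. Hence m ≤ K. The path therefore uses at most 10tK coordinates, and one more bijection moves them all into {1,…,10tK}. ∎

**Proof of (a).** Guess a path as in Lemma 3, one vertex at a time. Store only two consecutive windows and a counter up to K.

A window consists of 10t entries of O(log(tK)) bits each, so its size is polynomial in t. The conditions on vertices, edges and endpoints can be checked in time polynomial in t and |φ|. By Lemmas 2 and 3, this decides satisfiability in nondeterministic exponential space. Savitch's theorem [10], NSPACE(s) ⊆ DSPACE(s²) for space-constructible s ≥ log, gives membership in EXPSPACE. ∎

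The proof also gives a model with at most 2tK elements, which is doubly exponential in |φ|.

## 3. The lower bound

Fix a language L in EXPSPACE and a deterministic one-tape machine deciding it. On input w the machine uses only the cells 0,…,N−1, where N = 2ⁿ ≥ 4 and n is polynomial in |w|.

Write its computation as words $C_0,\dots,C_m$ of length N over a fixed alphabet Γ, where the letter under the head also records the state. There is a fixed function f: Γ³ → Γ such that

$$C_{j+1}(c)=f\big(C_j(c-1),\,C_j(c),\,C_j(c+1)\big)\qquad(j<m),\tag{2}$$

with cell numbers taken modulo N. We may assume that $C_m(0)$ is a special letter *yes* if w ∈ L and a special letter *no* otherwise. We may also assume that these two letters occur nowhere else in the computation.

### The sentence

Using unary predicates, give every element

- a *cell* in {0,…,N−1}, written with n bits,
- exactly one *letter* in Γ, and
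- exactly one *phase* in {0,1,2,3,4}.

Put p⁺ = p+1 for p < 4, and 4⁺ = 1. Let $p_0=0$ and $p_{j+1}=p_j^+$, which gives the sequence 0,1,2,3,4,1,2,3,4,…. Note that $p_j$ has the parity of j and differs from both $p_{j+1}$ and $p_{j+2}$.

Let x ⊏ y abbreviate x < y ∧ x ≺ y. This relation is transitive. Let x ⇝ y abbreviate

> (phase(y) is even and x ⊏ y) or (phase(y) is odd and y ⊏ x).

Besides the uniqueness of letters and phases, the sentence $\varphi_w$ states four axioms.

**(A1)** Some element has phase 0 and cell 0. Every x of phase 0 has the letter $C_0(\mathrm{cell}(x))$. No element has the letter *no*.

**(A2)** For every x with cell(x) < N−1 there is y with x ⇝ y, phase(y) = phase(x) and cell(y) = cell(x)+1.

**(A3)** For every x with cell(x) = 0 and letter(x) ≠ *yes* there is y with x ⇝ y, phase(y) = phase(x)⁺ and cell(y) = 0.

**(A4)** For all $a_{-1},a_0,a_1\in\Gamma$ and every y: if for each d ∈ {−1,0,1} there is x with

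> x ⇝ y, phase(x)⁺ = phase(y), cell(x) ≡ cell(y)+d (mod N), letter(x) = $a_d$,

then letter(y) = $f(a_{-1},a_0,a_1)$.

These axioms use two variables and do not mention S. Equality and increment of n-bit numbers have quantifier-free definitions of size O(n²), and $C_0$ is blank outside its first |w|+1 cells. So $\varphi_w$ is computable from w in polynomial time.

**Lemma 4.** *If $\varphi_w$ has a model, then w ∈ L.*

*Proof.* Let $\sqsubset_j$ be ⊏ for even j and the converse of ⊏ for odd j. If y has phase $p_j$, then x ⇝ y means $x\sqsubset_j y$.

We show by induction on j ≤ m that the model contains a chain

$$x_0\sqsubset_j x_1\sqsubset_j\dots\sqsubset_j x_{N-1}$$

in which $x_c$ has phase $p_j$, cell c and letter $C_j(c)$. For j = 0 this follows from (A1) and (A2).

Suppose we have such a chain for some j < m. Apply (A3) to $x_0$ to get $y_0$, and then (A2) to get $y_1,\dots,y_{N-1}$. Each $y_c$ has phase $p_{j+1}$ and cell c. Since $\sqsubset_{j+1}$ is the converse of $\sqsubset_j$, the sequence

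$$x_{N-1},\dots,x_1,x_0,\;y_0,y_1,\dots,y_{N-1}$$

is a single $\sqsubset_{j+1}$-chain. By transitivity, $x_c$ ⇝ $y_{c'}$ for all c and c′. So (A4) and (2) give $y_c$ the letter $C_{j+1}(c)$, which completes the induction.

In particular, the letter $C_m(0)$ occurs in the model. By (A1) it is not *no*, so w ∈ L. ∎

**Lemma 5.** *If w ∈ L, then $\varphi_w$ has a finite model in which both ≤ and ≾ are linear orders.*

*Proof.* Take the elements (j,c) with 0 ≤ j ≤ m and 0 ≤ c < N. Call j the *layer* of (j,c). Give this element the phase $p_j$, the cell c, the letter $C_j(c)$, and the *height*

$$h=(-1)^j\Big(1+\frac{c}{2N}\Big).$$

Let ≤ compare the values h+j, and let ≾ compare the values h−j.

Consider two distinct elements, with layers j, j′ and heights h, h′.

- If j−j′ is even, then |h−h′| < 1/2. If moreover j = j′, then h ≠ h′.
- If j−j′ is odd, then 2 ≤ |h−h′| < 3.

So |h−h′| > |j−j′| when |j−j′| ≤ 1, and |h−h′| < |j−j′| otherwise. Equality never occurs, so both orders are linear.

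The first element is ⊏-below the second iff h′−h > |j−j′|, that is, iff |j−j′| ≤ 1 and h < h′. Hence, for y in layer j,

> x ⇝ y iff x lies in layer j−1 or j+1, or x lies in layer j and cell(x) < cell(y).

Axioms (A1)–(A3) follow at once. For (A4), let y lie in layer j, and suppose that x ⇝ y and phase(x)⁺ = $p_j$. Since $p_{j+1}$ and $p_{j+2}$ differ from $p_j$, the element x lies in layer j−1. So (A4) follows from (2). ∎

**Proof of (b).** By Lemmas 4 and 5, the map $w\mapsto\varphi_w$ reduces L to finite satisfiability, whether ≾ ranges over total preorders or over linear orders. ∎

This completes the proof of the theorem.

## 4. A consequence for data words

A *data word* is a non-empty sequence $(\sigma_1,d_1)\cdots(\sigma_k,d_k)$ with letters $\sigma_i\in\Sigma$ and data values $d_i\in\mathbb N$. Its positions are ordered by ≤. We put i ≾ j iff $d_i\le d_j$, and S(i,j) iff $d_j=d_i+1$.

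The alphabet Σ is listed in the input, and each position satisfies exactly one letter predicate. For this problem, [1, §5] left a gap between NEXPTIME and EXPSPACE. Hardness for two linear orders closes it, because the ∼-classes are then free to carry the unary predicates.

**Corollary.** *Satisfiability of FO²(≤,≾,S) on data words is EXPSPACE-complete, with or without S.*

*Proof.* Data words are, up to isomorphism, the structures with a partial successor whose letter predicates partition the universe. So (a) gives the upper bound.

For hardness, let Σ consist of a letter ∗ and the unary predicates of $\varphi_w$. Relativise the quantifiers of $\varphi_w$ to ∗. Then replace each original unary atom P(x) by ∃y (x∼y ∧ P(y)), and symmetrically for P(y).

If a data word satisfies the resulting sentence, then its ∗-positions, with the predicates so defined, form a model of $\varphi_w$. Hence w ∈ L by Lemma 4.

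Conversely, let w ∈ L, and list the model of Lemma 5 in the order ≤. Replace each element a by a block consisting of ∗ and the predicates true of a. Give the whole block the ≾-rank of a as its data value. Different blocks get different values, so this data word satisfies the sentence. ∎
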